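\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dz}{\partial_z}
\newcommand{\dzbar}{\partial_{\bar z}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Isoperimetric inequalities for edge states]{Isoperimetric inequalities for edge states of two-dimensional Dirac operators and of Laplacians with Wirtinger boundary conditions}
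\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirac operator, negative mass, edge states, Wirtinger derivative, isoperimetric inequality, Dirichlet-to-Neumann map}
\subjclass[2020]{Primary 35P15; Secondary 81Q10, 35Q40}

\begin{document}

\begin{abstract}
We study the eigenvalues in the mass gap, or edge states, of the Dirac operator with negative mass $m$ on a smooth, bounded, simply connected planar domain of perimeter $L$. For the infinite mass boundary condition we prove that the disk is the unique minimizer of the spectral gap among all such domains whenever $|m|L>2\pi$; for $|m|L\le 2\pi$ there are no edge states. We also show that all edge states are simple and that the disk carries the largest number of them, and we extend these results to quantum dot boundary conditions. For the Laplacian with an attractive boundary condition involving the Wirtinger derivative, whose eigenvalues accumulate at $-\infty$, we obtain an isoperimetric inequality and a bound of P\'olya type. The main tool is a differential inequality for the entropy of the Dirac current along its streamlines.
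\end{abstract}

\maketitle

\section{Introduction}

A central question about interactions supported on a curve is how the shape of the curve controls the spectrum. For the Schr\"odinger operator with an attractive $\delta$-interaction on a loop of given length, the circle gives the extremal ground state \cite{EHL06}. More recently, transmission conditions containing the Wirtinger derivative $\dzbar$ have been introduced, first in a local version \cite{BHS23,BCP25} and then in a non-local one \cite{HHSST24}. They arise as non-relativistic limits of Dirac operators with shell interactions, and their eigenvalues may accumulate at $-\infty$. In that case, as for Dirac operators, the eigenvalue of interest lies in the middle of the spectrum and does not minimize a quadratic form, so that symmetrization is not available.

The purpose of this paper is to solve the isoperimetric problem inside an attractive impenetrable curve, in both the relativistic and the non-relativistic model. Let $\Omega\subset\R^2$ be a bounded simply connected domain with smooth boundary $\Sigma$ of length $L=2\pi R$, and let $\bn=n_1+in_2$ be its outer unit normal. The transmission conditions of \cite{HHSST24} for the inner and outer parts $f_\pm$ of a function are
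\begin{equation*}
4\begin{pmatrix}\bar\bn(\dzbar f_+-\dzbar f_-)\\ \bn(f_+-f_-)\end{pmatrix}
+B\begin{pmatrix}f_++f_-\\-\dzbar f_+-\dzbar f_-\end{pmatrix}=0\quad\text{on }\Sigma .
\end{equation*}
If the compact operator $B$ considered there is replaced by the matrix $\diag(-2a,8/a)$ with $a>0$, they decouple into $2\bar\bn\dzbar f_\pm=\pm af_\pm$. Inside $\Sigma$ this leads to
\begin{equation}\label{def_T}
T_a^\Omega u=-\Delta u,\qquad
\Dom(T_a^\Omega)=\big\{u\in H^1(\Omega)\,\big|\,\dzbar u\in H^1(\Omega),\ 2\bar\bn\dzbar u=au\text{ on }\Sigma\big\}.
\end{equation}
The relativistic counterpart is the Dirac operator
\begin{equation}\label{def_D}
\begin{split}
D^\Omega_{m,\beta}f&=\begin{pmatrix}m&-2i\dz\\-2i\dzbar&-m\end{pmatrix}f,\\
\Dom(D^\Omega_{m,\beta})&=\big\{f\in H^1(\Omega;\C^2)\,\big|\,f_2=i\beta\bn f_1\text{ on }\Sigma\big\},
\end{split}
\end{equation}
with $m\in\R$ and $\beta>0$. It is self-adjoint and has discrete spectrum \cite{BFSV17}. The choice $\beta=1$ is the infinite mass boundary condition. For $m<0$ the boundary attracts the particle and can create eigenvalues in $(-|m|,|m|)$, which we call \emph{edge states}.

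Let $\mathcal E_m(\Omega)$ be the distance from $0$ to the spectrum of $D^\Omega_{m,1}$, and let $B_R$ be a disk with the same perimeter as $\Omega$. Our main result, Corollary~\ref{cor_main}, states that
\begin{equation}\label{main_intro}
\mathcal E_m(\Omega)\ \ge\ \mathcal E_m(B_R)\ >\ \frac{\pi}{L-\pi/|m|}\qquad\text{for all } m<-\frac{2\pi}{L},
\end{equation}
with equality in the first inequality only for disks. This is the entire range of masses in which a domain of perimeter $L$ can have an edge state. Theorem~\ref{thm_Dirac} gives the corresponding statement for every $\beta>0$. It also shows that the edge states are simple and ordered by a winding number, and that no domain has more of them than the disk. For $T_a^\Omega$ we show in Theorem~\ref{thm_Laplace} that, apart from finitely many exceptions, the negative eigenvalues form a sequence $\lambda_0>\lambda_1>\dots$, labelled by winding numbers, such that
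\begin{equation*}
\lambda_0(\Omega)\le\lambda_0(B_R)\qquad\text{and}\qquad \lambda_j(\Omega)<-\frac{4\pi a\,(j+1)}{L},\quad j\ge0 .
\end{equation*}

We now place these results in the literature. For non-negative mass, the Faber--Krahn inequality for $D^\Omega_{m,1}$ at fixed \emph{area}, conjectured for $m=0$ in \cite{ABLO21}, was recently proved by Ammari and Qiu \cite{AQ26}. The operator \eqref{def_T} with $a<0$, which belongs to that regime, is the $\bar\partial$-Robin Laplacian of \cite{D25}. For negative mass, the closest earlier result known to us is due to Duran, Mas and Sanz-Perela \cite{DMS25}. Using the sharp embedding of the Hardy space into the Bergman space, which goes back to Carleman \cite{C21}, they optimize the boundary parameter at which an eigenvalue first crosses the threshold $|m|$. We are not aware of a sharp result for eigenvalues inside the gap.

The problem inside the gap is of a different nature. As $m\to-\infty$ the edge states are governed by an operator on the boundary \cite{ALR17,MOP20}, and $\mathcal E_m(\Omega)\to\pi/L$ for \emph{every} $\Omega$. Hence the Faber--Krahn inequality at fixed area is false for large negative mass, and \eqref{main_intro} becomes an equality in the limit for all domains. An argument which passes through the area, as the one in \cite{AQ26} does, therefore cannot prove \eqref{main_intro}.

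Both operators are controlled by the Dirichlet-to-Neumann type map
\begin{equation*}
\Lambda(\kappa):\ u|_\Sigma\mapsto 2\bar\bn\,\dzbar u|_\Sigma,\qquad \Delta u=\kappa^2u\ \text{ in }\Omega,
\end{equation*}
whose eigenvalues accumulate at $0$ and at $+\infty$. In Theorem~\ref{thm_iso} we prove that the disk maximizes the largest eigenvalue below $\kappa$. To identify the corresponding eigenfunction we use the stream function $\psi$ of the Dirac current and a conformal deformation to the disk. Both devices appear in \cite{AQ26} for $m\ge0$; see also \cite{Z26} on zeros of eigenspinors.

The new step concerns the level curves of $\psi$, whose lengths are not controlled by $L$. We replace the length by the exponential of the entropy of the normalized flux $|\nabla\psi|\,\dd s$. This quantity is at most $L$ on $\Sigma$, and in its derivative the curvature enters only through its integral. This leads to a closed differential inequality which is an equality for disks. Entropy integrals of this kind are familiar from the study of harmonic measure \cite{JW88}. We do not treat the exterior of $\Sigma$, domains with holes, or eigenvalues outside the gap. In particular, nothing is claimed about minimizers of $\mathcal E_m$ for $-2\pi/L\le m<0$.

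Section~\ref{sec_prelim} contains the notation, two elementary inequalities and the basic properties of $\Lambda(\kappa)$. In Section~\ref{sec_Lambda} we label the eigenvalues of $\Lambda(\kappa)$ (Section~\ref{sec_winding}), prove the isoperimetric inequality (Section~\ref{sec_iso}) and bound all remaining eigenvalues (Section~\ref{sec_polya}). Section~\ref{sec_appl} transfers these results to $T_a^\Omega$ and $D^\Omega_{m,\beta}$.

\section{Preliminaries}\label{sec_prelim}

After fixing the notation, we prove in Section~\ref{sec_elementary} the two scalar inequalities behind the main theorem. The boundary operators are introduced in Section~\ref{sec_DN}.

\subsection{Notation}

The set $\Omega$ is always a bounded simply connected domain with $C^\infty$-boundary $\Sigma$ of length $L=2\pi R$. We identify $\R^2$ with $\C$ and put $\dz=\frac12(\partial_1-i\partial_2)$ and $\dzbar=\frac12(\partial_1+i\partial_2)$. On a curve with unit normal $\nu$ we write $\partial_s$ for the derivative in the direction $i\nu$, so that
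\begin{equation}\label{eq_frame}
2\bar\nu\,\dzbar=\partial_\nu+i\partial_s,\qquad 2\nu\,\dz=\partial_\nu-i\partial_s .
\end{equation}
On $\Sigma$ we take $\nu=\bn$. The winding number of a continuous function $f:\Sigma\to\C\setminus\{0\}$ is denoted by $\wind(f)$; thus $\wind(\bn)=1$. The inner products $\langle\cdot,\cdot\rangle_\Omega$ and $\langle\cdot,\cdot\rangle_\Sigma$ of the $L^2$-spaces are linear in the second entry. The letter $C$ stands for positive constants which may differ from one occurrence to the next.

\subsection{Two elementary inequalities}\label{sec_elementary}

Let $I_j$ be the modified Bessel functions and put $\tau:=I_1/I_0$. By \cite[Chap.~10]{DLMF} one has $0<\tau<1$ on $(0,\infty)$, $\tau(r)\to1$ as $r\to\infty$, $\tau(r)=\frac r2-\frac{r^3}{16}+O(r^5)$ as $r\to0$, and
\begin{equation}\label{eq_Riccati}
\tau'=1-\tau^2-\tau/r .
\end{equation}

\begin{lemma}\label{lem_Bessel}
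Let $r>0$, write $\tau(r)=\ee^{-b}$, and put $\gamma(r):=r\tau'(r)/\tau(r)$. Then
\begin{equation*}
1+\gamma(r)=2r\sinh b\qquad\text{and}\qquad\tanh b<\gamma(r)<1 .
\end{equation*}
In particular, $\tau$ is an increasing bijection of $(0,\infty)$ onto $(0,1)$.
\end{lemma}

\begin{proof}
The identity is \eqref{eq_Riccati}. It shows that $\gamma>\tanh b$ is equivalent to $w:=r(1-\tau^4)-2\tau>0$. For small $r$ one has $w=r^3/8+O(r^5)>0$. At a zero of $w$ equation \eqref{eq_Riccati} gives $\tau'=\frac12(1-\tau^2)^2$, and hence
\begin{equation*}
w'=1-\tau^4-(4r\tau^3+2)\tau'=\frac{2\tau^2(1-\tau^2)^2}{1+\tau^2}>0 .
\end{equation*}
So $w$ has no first zero, and the lower bound follows. In particular $\tau$ is increasing. From $(r\tau)'=r(1-\tau^2)$ we now get $r\tau(r)>\frac{r^2}2(1-\tau(r)^2)$, which is $\gamma<1$.
\end{proof}

\begin{lemma}\label{lem_tangent}
Let $b>0$ and $\tanh b\le\gamma<1$. Then for all $\phi\ge0$ and $\xi\in\R$
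\begin{equation*}
\ee^{-\xi}\big(\sinh\phi+(b+\gamma\xi-\phi)\cosh\phi\big)\le\sinh b+(\gamma\cosh b-\sinh b)\,\xi ,
\end{equation*}
and the inequality is strict if $\xi\ne0$.
\end{lemma}

\begin{proof}
Put $S(y)=\sinh y$ for $y\ge0$ and $S(y)=y$ for $y\le0$. The function $S$ is convex and of class $C^2$. The bracket on the left is the tangent of $S$ at $\phi$, evaluated at $y=b+\gamma\xi$. Hence the left-hand side is at most $h(\xi):=\ee^{-\xi}S(b+\gamma\xi)$, while the right-hand side equals $h(0)+h'(0)\xi$. We have
\begin{equation*}
h'=\ee^{-\xi}\big(\gamma S'(y)-S(y)\big),\qquad h''=\ee^{-\xi}\big(\gamma^2S''(y)-2\gamma S'(y)+S(y)\big).
\end{equation*}
Define $\xi_*\ge0$ by $\tanh(b+\gamma\xi_*)=\gamma$. If $y\le0$, then $\ee^\xi h''=y-2\gamma<0$. If $y>0$ and $\xi\le\xi_*$, then
\begin{equation*}
\ee^\xi h''=(1+\gamma^2)\sinh y-2\gamma\cosh y\le\gamma(\gamma^2-1)\cosh y<0 .
\end{equation*}
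Thus $h$ is strictly concave on $(-\infty,\xi_*]$, an interval which contains $0$. Moreover, $h'(0)\ge0$ and $h'<0$ on $(\xi_*,\infty)$. Therefore $h(\xi)<h(0)+h'(0)\xi$ for all $\xi\neq0$.
\end{proof}

\subsection{Dirichlet-to-Neumann maps}\label{sec_DN}

For $\kappa\ge0$ and $f\in C^\infty(\Sigma)$ let $u=P(\kappa)f$ solve $\Delta u=\kappa^2u$ in $\Omega$ with $u=f$ on $\Sigma$, and put $N(\kappa)f:=\partial_\bn u$. We use two standard facts, see \cite{T11}. The operator $P(\kappa)$ is compact from $L^2(\Sigma)$ to $L^2(\Omega)$. The operator $N(\kappa)$ is a symmetric pseudodifferential operator of order one, and it commutes with complex conjugation. Green's formula yields
\begin{equation}\label{eq_N_diff}
N(\kappa)-N(\kappa')=(\kappa^2-\kappa'^2)\,P(\kappa')^*P(\kappa).
\end{equation}
With the Dirichlet Laplacian $-\Delta_D$ one has
\begin{equation*}
P(\kappa)=\big(I-\kappa^2(-\Delta_D+\kappa^2)^{-1}\big)P(0).
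\end{equation*}
The first factor tends to zero strongly as $\kappa\to\infty$, and the second is compact. Hence $P(\kappa)$ is norm continuous and
\begin{equation}\label{eq_P_limit}
\|P(\kappa)\|\to0\quad\text{as }\kappa\to\infty .
\end{equation}
We define the symmetric operators
\begin{equation*}
\Lambda(\kappa):=N(\kappa)+i\partial_s,\qquad
\Lambda^\sharp(\kappa):=\bar\bn\big(N(\kappa)-i\partial_s\big)\bn,\qquad
H(\kappa):=\tfrac12\big(\Lambda^\sharp(\kappa)-\Lambda(\kappa)\big).
\end{equation*}
By \eqref{eq_frame}, $\Lambda(\kappa)f=2\bar\bn\dzbar u$, and an integration by parts gives
\begin{equation}\label{eq_positive}
\langle f,\Lambda(\kappa)f\rangle_\Sigma=\|2\dzbar u\|_\Omega^2+\kappa^2\|u\|^2_\Omega .
\end{equation}
The operator $\Lambda(\kappa)$ is not elliptic, but $H(\kappa)$ is. Indeed, $\bar\bn N(\kappa)\bn-N(\kappa)$ has order zero, so $H(\kappa)$ differs from $-i\partial_s$ by a symmetric operator of order zero. Consequently $H(\kappa)$ is self-adjoint on $H^1(\Sigma)$, its eigenfunctions are smooth, and its spectrum is discrete and unbounded in both directions.

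\begin{lemma}\label{lem_H}
Let $\kappa>0$. Then $\Lambda^\sharp(\kappa)\Lambda(\kappa)=\Lambda(\kappa)\Lambda^\sharp(\kappa)=\kappa^2$. All eigenvalues $\mu$ of $\Lambda(\kappa)$, even on distributions, are positive, and
\begin{equation*}
\Lambda(\kappa)f=\mu f\quad\Longleftrightarrow\quad H(\kappa)f=\tfrac12\big(\kappa^2/\mu-\mu\big)f\qquad(\mu>0).
\end{equation*}
In particular, the eigenfunctions of $\Lambda(\kappa)$ are smooth.
\end{lemma}

\begin{proof}
Let $u=P(\kappa)f$. The function $2\dzbar u$ solves the same equation as $u$ and has the trace $\bn\Lambda f$. By \eqref{eq_frame},
\begin{equation*}
(N-i\partial_s)\bn\Lambda f=4\bn\,\dz\dzbar u=\kappa^2\bn f .
\end{equation*}
Thus $\Lambda^\sharp\Lambda=\kappa^2$, and taking formal adjoints gives $\Lambda\Lambda^\sharp=\kappa^2$.

If $\Lambda f=\mu f$ with $f\ne0$, then $\mu\ne0$ and $2Hf=(\kappa^2/\mu-\mu)f$. So $f$ is smooth, and $\mu>0$ by \eqref{eq_positive}. Conversely, $\Lambda$ commutes with $H$ and is therefore a positive symmetric operator on each of the finite-dimensional eigenspaces of $H$. Since $\mu\mapsto\kappa^2/\mu-\mu$ is a bijection of $(0,\infty)$ onto $\R$, it is the claimed multiple of the identity there.
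\end{proof}

\section{Spectral properties of $\Lambda(\kappa)$}\label{sec_Lambda}

This section contains the core of the paper. To an eigenfunction $f$ of $\Lambda(\kappa)$, $\kappa>0$, with eigenvalue $\mu$ we associate the functions $u:=P(\kappa)f$ and $v:=2\kappa^{-1}\dzbar u$. They are smooth on $\overline\Omega$, real analytic in $\Omega$, and satisfy
\begin{equation}\label{eq_system}
2\dzbar u=\kappa v,\quad 2\dz v=\kappa u\quad\text{in }\Omega,\qquad v=\frac\mu\kappa\,\bn u\quad\text{on }\Sigma .
\end{equation}

\subsection{Simplicity and winding numbers}\label{sec_winding}

We begin with the stream function; compare \cite[Sect.~3]{AQ26}. In our situation it is subharmonic for every eigenfunction.

\begin{lemma}\label{lem_stream}
There is a real function $\psi\in C^\infty(\overline\Omega)$ with $\psi=0$ on $\Sigma$ such that
\begin{equation}\label{eq_stream}
\nabla\psi=\bar uv,\qquad\Delta\psi=\kappa\big(|u|^2+|v|^2\big).
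\end{equation}
Moreover, $\psi<0$ in $\Omega$, the function $f$ has no zeros, and $\mu$ is simple.
\end{lemma}

\begin{proof}
By \eqref{eq_system}, $2\dz(\bar uv)=\kappa(|u|^2+|v|^2)$. The real and imaginary parts of the left-hand side are the divergence and the curl of the vector field $\bar uv$. As $\Omega$ is simply connected, \eqref{eq_stream} has a real solution. On $\Sigma$ we have $\nabla\psi=\frac\mu\kappa|f|^2\bn$, so $\psi$ is constant there, and we choose the constant to be zero.

The strong maximum principle and Hopf's lemma give $\psi<0$ in $\Omega$ and $\frac\mu\kappa|f|^2=\partial_\bn\psi>0$ on $\Sigma$. Finally, an eigenspace of dimension at least two would contain a non-trivial function with a zero.
\end{proof}

\begin{proposition}\label{prop_labels}
For $\kappa>0$ the eigenvalues of $\Lambda(\kappa)$ form a strictly decreasing sequence $(\mu_j(\kappa))_{j\in\Z}$ with $\mu_0(\kappa)<\kappa<\mu_{-1}(\kappa)$. They have the following properties.
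\begin{itemize}
\item[\textup{(i)}] The eigenfunction of $\mu_j(\kappa)$ has winding number $j$, and $\mu_j(\kappa)\,\mu_{-1-j}(\kappa)=\kappa^2$.
\item[\textup{(ii)}] Each $\mu_j$ is continuous and strictly increasing in $\kappa$, and $\mu_j(\kappa)\to\infty$ as $\kappa\to\infty$.
\item[\textup{(iii)}] For $\Omega=B_R$ one has $\mu_j(\kappa)=\kappa I_{j+1}(\kappa R)/I_j(\kappa R)$.
\end{itemize}
\end{proposition}

\begin{proof}
If $\Lambda f=\mu f$, then by Lemma~\ref{lem_H}
\begin{equation}\label{eq_symmetry}
\Lambda(\overline{\bn f})=\overline{\bn\Lambda^\sharp f}=\frac{\kappa^2}{\mu}\,\overline{\bn f},\qquad\wind(\overline{\bn f})=-1-\wind(f).
\end{equation}
The two winding numbers differ, so simplicity excludes $\mu=\kappa$. Hence $H(\kappa)$ is invertible and has simple eigenvalues $\dots<e_{-1}<0<e_0<e_1<\dots$. The numbers $\mu_j:=(e_j^2+\kappa^2)^{1/2}-e_j$ then form the required sequence.

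On a disk the eigenfunctions are $\ee^{ij\theta}$, $j\in\Z$, with the eigenvalues stated in (iii). As $\kappa\to0$ these behave like $\kappa^2R/(2j+2)$ for $j\ge0$ and like $2|j|/R$ for $j<0$. By the above they never meet each other or $\kappa$. So for every $\kappa$ they decrease in $j$ and are smaller than $\kappa$ exactly for $j\geq0$. This proves (iii), and (i) for disks.

Next we deform $\Omega$ into a disk. A conformal map $\Phi$ of the unit disk $\mathbb D$ onto $\Omega$ extends to a $C^\infty$-diffeomorphism of the closures \cite[Sect.~3.3]{P92}. Put $\Phi_t(z):=(\Phi(tz)-\Phi(0))/t$ for $t\in(0,1]$ and $\Phi_0(z):=\Phi'(0)z$. The domains $\Phi_t(\mathbb D)$ are smooth and join a disk to a translate of $\Omega$. When pulled back to $\partial\mathbb D$, the objects $\bn$, $\partial_s$ and $N(\kappa)$ for $\Phi_t(\mathbb D)$ become
\begin{equation*}
z\Phi_t'/|\Phi_t'|,\qquad|\Phi_t'|^{-1}\partial_\theta,\qquad|\Phi_t'|^{-1}N_q .
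\end{equation*}
Here $N_q$ is the Dirichlet-to-Neumann map of $-\Delta+q$ in $\mathbb D$ with $q=\kappa^2|\Phi_t'|^2$. As in \eqref{eq_N_diff} we have $N_q-N_{q'}=P_{q'}^*(q-q')P_q$, and the Poisson operators $P_q$ are uniformly bounded because $|P_qf|\le P_0|f|$. After conjugation with $|\Phi_t'|^{1/2}$, the operator $H(\kappa)$ is therefore self-adjoint in $L^2(\partial\mathbb D)$ and depends continuously on $(t,\kappa)\in[0,1]\times(0,\infty)$ in the norm of operators from $H^1$ to $L^2$.

Its inverse is thus norm continuous from $L^2$ to $H^1$. By the min-max principle for this compact inverse, each $e_j$ is continuous. Since $e_j$ is simple, the eigenfunction can locally be chosen continuously in $L^2$, hence in $H^1$ and in the supremum norm. It never vanishes, so its winding number does not depend on $t$ and equals $j$. Together with \eqref{eq_symmetry} this gives (i).

Finally, let $f_\kappa$ be a continuous local choice of normalized eigenfunctions of $\mu_j(\kappa)$. By \eqref{eq_N_diff},
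\begin{equation*}
\big(\mu_j(\kappa)-\mu_j(\kappa')\big)\langle f_{\kappa'},f_\kappa\rangle_\Sigma=(\kappa^2-\kappa'^2)\big\langle P(\kappa')f_{\kappa'},P(\kappa)f_\kappa\big\rangle_\Omega .
\end{equation*}
Hence $\mu_j'(\kappa)=2\kappa\|P(\kappa)f_\kappa\|_\Omega^2>0$. By \eqref{eq_P_limit} it follows that $\mu_j(\kappa)=o(\kappa^2)$ as $\kappa\to\infty$ for every $j$. Therefore $\mu_j=\kappa^2/\mu_{-1-j}\to\infty$.
\end{proof}

\subsection{The isoperimetric inequality}\label{sec_iso}

In this subsection $\kappa>0$ is fixed, and $u$, $v$, $\psi$ belong to the eigenvalue $\mu=\mu_0(\kappa)<\kappa$. The first lemma uses the similarity principle for generalized analytic functions \cite{V62}.

\begin{lemma}\label{lem_dominance}
One has $|v|<|u|$ on $\overline\Omega$.
\end{lemma}

\begin{proof}
For $\zeta\in\C$ with $|\zeta|=1$ put $F:=\zeta u+\bar\zeta\bar v$. By \eqref{eq_system}, $2\dzbar F=\kappa\bar F$. Thus $\dzbar F=qF$ with a bounded measurable function $q$. The Cauchy transform $w$ of $q\mathbf 1_\Omega$ is continuous, belongs to $W^{1,r}(\Omega)$ for all $r<\infty$, and satisfies $\dzbar w=q$. Hence $F\ee^{-w}$ is holomorphic in $\Omega$ and continuous on $\overline\Omega$.

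On $\Sigma$ we have $|v|<|u|$, so there $F$ has no zeros and $\wind(F\ee^{-w})=\wind(u)=0$. By the argument principle $F$ has no zeros in $\overline\Omega$. If $|u|=|v|$ held at some point, then $F$ would vanish there for a suitable $\zeta$. The claim follows since $\overline\Omega$ is connected.
\end{proof}

Thus $u$ has no zeros, and the critical points of $\psi$ are the zeros of $v$. They form a compact subset of $\Omega$. A real analytic function takes only finitely many values on a compact set of critical points \cite{SS72}, so $\psi$ has finitely many critical values. Away from the critical points we put
\begin{equation*}
p:=|\nabla\psi|=|uv|,\qquad\nu:=\frac{\bar uv}{p},\qquad\phi:=\log\frac{|u|}{|v|}.
\end{equation*}
By Lemma~\ref{lem_dominance} and \eqref{eq_stream},
\begin{equation}\label{eq_phi}
\inf\phi>0\qquad\text{and}\qquad\Delta\psi=2\kappa\,p\cosh\phi .
\end{equation}

Let $c_0:=\min\psi<0$. For a regular value $c\in(c_0,0]$ let $\Gamma_c:=\{\psi=c\}$, so that $\Gamma_0=\Sigma$, and let $\chi(c)\ge1$ be the number of components of $\Gamma_c$. Each component is a Jordan curve whose interior lies in $\Omega$. By the maximum principle $\psi<c$ in this interior, so $\nu$ is the outer normal of the curve. We define
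\begin{equation*}
Q(c):=\int_{\Gamma_c}p\,\dd s,\qquad\langle F\rangle_c:=\frac1{Q(c)}\int_{\Gamma_c}F\,p\,\dd s,
\end{equation*}
and the two central quantities
\begin{equation*}
b(c):=\langle\phi\rangle_c,\qquad\ell(c):=Q(c)\exp\big(-\langle\log p\rangle_c\big).
\end{equation*}
Note that $\log\ell(c)$ is the entropy of the probability density $p/Q(c)$ on $\Gamma_c$. With $\xi:=\log p-\langle\log p\rangle_c$ we have
\begin{equation}\label{eq_change}
\langle\xi\rangle_c=0\qquad\text{and}\qquad\int_{\Gamma_c}F\,\dd s=\ell(c)\,\langle\ee^{-\xi}F\rangle_c .
\end{equation}
Taking $F=1$ and $c=0$, Jensen's inequality gives
\begin{equation}\label{eq_Jensen}
\ell(0)\le L .
\end{equation}

\begin{lemma}\label{lem_derivatives}
The functions $Q$, $b$, $\ell$ extend to positive continuous functions on $(c_0,0]$. At regular values they are smooth and satisfy
\begin{align}
Q\,b'&=2\pi\chi-2\kappa\int_{\Gamma_c}\big(\sinh\phi+(b-\phi)\cosh\phi\big)\,\dd s,\label{eq_b}\\
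Q\,(\log\ell)'&=2\pi\chi-2\kappa\int_{\Gamma_c}\xi\cosh\phi\,\dd s.\label{eq_l}
\end{align}
\end{lemma}

\begin{proof}
Let $F$ be one of the functions $1$, $\phi$, $\log p$. For regular $c$ the divergence theorem gives
\begin{equation}\label{eq_div}
\int_{\Gamma_c}Fp\,\dd s=\int_{\{\psi<c\}}\big(\nabla\psi\cdot\nabla F+F\Delta\psi\big)\,\dd x .
\end{equation}
To justify this at the zeros of $v$, replace $\log|v|$ by $\frac12\log(|v|^2+\varepsilon)$ and let $\varepsilon\to0$. Dominated convergence applies for two reasons. First, $p\,|\nabla\log(|v|^2+\varepsilon)|\le2|u||\nabla v|$. Second, $\log|v|\in L^1(\Omega)$, because $|v|^2$ is real analytic in $\Omega$ and positive near $\Sigma$.

The level sets of $\psi$ have measure zero, so the right-hand side of \eqref{eq_div} is continuous in $c$. This and \eqref{eq_phi} prove the first claim. At regular values the coarea formula and \eqref{eq_phi} yield
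\begin{equation}\label{eq_mean}
Q'=2\kappa\int_{\Gamma_c}\cosh\phi\,\dd s,\qquad
Q\,\frac{\dd}{\dd c}\langle F\rangle_c=\int_{\Gamma_c}\Big(\partial_\nu F+2\kappa\big(F-\langle F\rangle_c\big)\cosh\phi\Big)\dd s .
\end{equation}

It remains to compute the integrals of the normal derivatives. By \eqref{eq_frame}, \eqref{eq_system} and the definition of $\nu$,
\begin{equation*}
\frac{(\partial_\nu+i\partial_s)u}{u}=\kappa\,\bar\nu\,\frac vu=\kappa\ee^{-\phi},\qquad
\frac{(\partial_\nu-i\partial_s)v}{v}=\kappa\,\nu\,\frac uv=\kappa\ee^{\phi}.
\end{equation*}
The real parts of these identities read
\begin{equation*}
\partial_\nu\log|u|=\kappa\ee^{-\phi}+\partial_s\arg u,\qquad\partial_\nu\log|v|=\kappa\ee^{\phi}-\partial_s\arg v .
\end{equation*}
Since $u$ has no zeros in $\overline\Omega$, its winding number along each component of $\Gamma_c$ is $0$. The winding number of $v=p\nu/\bar u$ is therefore that of $\nu$, which is $1$. Hence
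\begin{equation*}
\int_{\Gamma_c}\partial_\nu\phi\,\dd s=2\pi\chi-2\kappa\int_{\Gamma_c}\sinh\phi\,\dd s,\qquad
\int_{\Gamma_c}\partial_\nu\log p\,\dd s=Q'-2\pi\chi .
\end{equation*}
Inserting this into \eqref{eq_mean} gives \eqref{eq_b} and \eqref{eq_l}.
\end{proof}

We now compare $\ell(c)$ with the perimeter of the disk on whose boundary $\phi$ would take the value $b(c)$. Using Lemma~\ref{lem_Bessel}, define $\rho(c)>0$ and $\Theta(c)$ by
\begin{equation*}
\tau\big(\kappa\rho(c)\big)=\ee^{-b(c)},\qquad\Theta(c):=\log\frac{\ell(c)}{2\pi\rho(c)},
\end{equation*}
and write $\gamma=\gamma(\kappa\rho(c))$.

\begin{proposition}\label{prop_ODE}
At every regular value $c\in(c_0,0]$ one has
\begin{equation}\label{eq_ODE}
\gamma\,Q\,\Theta'\ \ge\ 2\pi(1+\gamma)\big(1-\ee^{\Theta}\big),
\end{equation}
and equality implies that $p$ is constant on $\Gamma_c$. Moreover, $\Theta\ge0$ on $(c_0,0]$.
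\end{proposition}

\begin{proof}
The definition of $\rho$ gives $b'=-\gamma\,(\log\rho)'$, so that $\gamma\Theta'=b'+\gamma\,(\log\ell)'$. By \eqref{eq_b}, \eqref{eq_l} and \eqref{eq_change},
\begin{equation*}
\gamma\,Q\,\Theta'=2\pi\chi(1+\gamma)-2\kappa\ell\,\Big\langle\ee^{-\xi}\big(\sinh\phi+(b+\gamma\xi-\phi)\cosh\phi\big)\Big\rangle_c .
\end{equation*}
We have $\phi>0$ by \eqref{eq_phi} and $\tanh b<\gamma<1$ by Lemma~\ref{lem_Bessel}, so Lemma~\ref{lem_tangent} applies. As $\langle\xi\rangle_c=0$, the mean value is at most $\sinh b$, with equality only if $\xi=0$ on $\Gamma_c$. Since $\chi\ge1$ and $2\kappa\rho\sinh b=1+\gamma$, this proves \eqref{eq_ODE} and the statement on equality.

Next we estimate $\Theta$ near $c_0$. The smooth function $\psi-c_0$ is non-negative and its zeros lie in a compact subset of $\Omega$. Taylor's formula therefore shows that $|\nabla\psi|^2\le C(\psi-c_0)$. It also shows that $\{\psi<c\}$ contains a disk of area $C^{-1}(c-c_0)$. As $|u|$ is bounded away from zero, \eqref{eq_stream} and \eqref{eq_div} give
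\begin{equation*}
|v|^2\le C(c-c_0)\ \text{ on }\Gamma_c,\qquad Q(c)\ge C^{-1}(c-c_0).
\end{equation*}
By \eqref{eq_phi} the function $\rho$ is bounded, and hence $\rho\le C\tau(\kappa\rho)=C\ee^{-b}$. Using $\phi-\log p=-\log|v|^2$ we obtain
\begin{equation}\label{eq_start}
\ee^{\Theta(c)}\ge C^{-1}\ell\,\ee^{b}=C^{-1}Q\exp\big(-\langle\log|v|^2\rangle_c\big)\ge C^{-1}\frac{Q(c)}{c-c_0}\ge C^{-1}.
\end{equation}

Suppose that $\Theta(c_1)<0$ for some $c_1$. The function $\Theta$ is continuous, and by \eqref{eq_ODE} its derivative is positive at all regular values at which $\Theta<0$. Hence $\Theta\le\Theta(c_1)$ on $(c_0,c_1]$. On this interval \eqref{eq_start} gives $Q(c)\le C(c-c_0)$, and \eqref{eq_ODE} then yields, with finitely many exceptions,
\begin{equation*}
\Theta'(c)\ge\frac{4\pi\big(1-\ee^{\Theta(c_1)}\big)}{Q(c)}\ge\frac{1}{C(c-c_0)} .
\end{equation*}
So $\Theta(c)\to-\infty$ as $c\to c_0$, which contradicts \eqref{eq_start}.
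\end{proof}

The isoperimetric inequality follows by evaluating $\Theta$ on the boundary.

\begin{theorem}\label{thm_iso}
For every $\kappa>0$ one has
\begin{equation*}
\mu_0(\kappa)\le\kappa\,\frac{I_1(\kappa R)}{I_0(\kappa R)},\qquad R=\frac{L}{2\pi},
\end{equation*}
with equality if and only if $\Omega$ is a disk.
\end{theorem}

\begin{proof}
On $\Sigma$ we have $\ee^{-\phi}=\mu_0/\kappa$, and so $\mu_0=\kappa\tau(\kappa\rho(0))$. Proposition~\ref{prop_ODE} and \eqref{eq_Jensen} give
\begin{equation*}
2\pi\rho(0)\le\ell(0)\le L .
\end{equation*}
Since $\tau$ is increasing, the inequality follows. For a disk equality holds by Proposition~\ref{prop_labels}~(iii).

Conversely, assume equality. Then $\rho(0)=R$ and $\Theta(0)=0$. On an interval $[-\delta,0]$ of regular values, \eqref{eq_ODE} and $\Theta\ge0$ imply $\Theta'\ge-C\Theta$. Thus $\ee^{Cc}\Theta(c)$ is non-negative, non-decreasing and zero at $c=0$, so $\Theta=0$ on $[-\delta,0]$. Equality then holds in \eqref{eq_ODE} on this interval, and $p$ is a function of $\psi$ near $\Sigma$. In particular $\partial_\nu\log p$ is constant on $\Sigma$. So is the curvature
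\begin{equation*}
\dv\nu=\frac{\Delta\psi}{p}-\partial_\nu\log p=2\kappa\cosh\phi-\partial_\nu\log p ,
\end{equation*}
and $\Sigma$ is a circle.
\end{proof}

\subsection{A bound for all eigenvalues}\label{sec_polya}

The remaining eigenvalues are estimated by a Fourier argument in the arc-length variable. It goes back to Hurwitz's proof of the isoperimetric inequality and was used for Steklov eigenvalues by Hersch, Payne and Schiffer \cite{HPS75}.

\begin{proposition}\label{prop_polya}
For all $\kappa>0$ and all integers $n\ge1$ one has
\begin{equation*}
\mu_{-n}(\kappa)>\frac{2n}{R},\qquad\text{equivalently}\qquad\mu_{n-1}(\kappa)<\frac{\kappa^2R}{2n}.
\end{equation*}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop_labels} the limits $\mu_{-k}^0:=\lim_{\kappa\to0}\mu_{-k}(\kappa)$ exist for $k\ge1$, and it suffices to show that $\mu^0_{-n}\ge2n/R$. Theorem~\ref{thm_iso} gives $\mu_{-1}(\kappa)\ge\kappa/\tau(\kappa R)$, so all these limits are positive. Therefore the eigenvalues $e_{-1},\dots,e_{-n}$ of $H(\kappa)$ converge as $\kappa\to0$.

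By \eqref{eq_N_diff}, $H(\kappa)-H(0)$ and $\Lambda(\kappa)-\Lambda(0)$ tend to zero in the operator norm of $L^2(\Sigma)$. Hence the normalized eigenfunctions stay bounded in $H^1(\Sigma)$. Along a subsequence they converge in $L^2(\Sigma)$ to orthonormal functions $f_1,\dots,f_n$. These are eigenfunctions of $H(0)$, hence smooth, and they satisfy $\Lambda(0)f_k=\mu^0_{-k}f_k$.

Choose $f\neq0$ in their span such that the Fourier coefficients $g_k$ of $g:=\Lambda(0)f$ in the orthonormal basis $(L^{-1/2}\ee^{iks/R})_{k\in\Z}$ vanish for $-n<k<0$. This is possible because there are only $n-1$ conditions. Then
\begin{equation}\label{eq_span}
0<\|g\|_\Sigma^2\le\mu^0_{-n}\,\langle f,g\rangle_\Sigma .
\end{equation}
Write $P(0)f=h_1+h_2$ with $h_1$ holomorphic and $h_2$ antiholomorphic, both smooth on $\overline\Omega$. By \eqref{eq_frame} we have $\Lambda(0)h_1=0$ and $\partial_\bn h_2=i\partial_sh_2$, so that $g=2i\partial_sh_2$. Since $\Lambda(0)$ is symmetric,
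\begin{equation*}
\langle f,g\rangle_\Sigma=\langle h_2,g\rangle_\Sigma=-\sum_{k\ne0}\frac{R}{2k}\,|g_k|^2\le\frac{R}{2n}\,\|g\|^2_\Sigma .
\end{equation*}
Together with \eqref{eq_span} this proves the claim.
\end{proof}

\section{The Laplacian and the Dirac operator}\label{sec_appl}

We now apply the results on $\Lambda(\kappa)$ to the operators from the introduction. The winding number of an eigenfunction always refers to its trace on $\Sigma$, and for the Dirac operator to the trace of the first component.

\subsection{Negative eigenvalues of $T_a^\Omega$}

For $\kappa>0$ the trace map is an isomorphism of $\ker(T^\Omega_a+\kappa^2)$ onto $\ker(\Lambda(\kappa)-a)$. Thus $-\kappa^2$ is an eigenvalue of $T_a^\Omega$ with winding number $j$ if and only if $\mu_j(\kappa)=a$.

\begin{theorem}\label{thm_Laplace}
Let $a>0$. All negative eigenvalues of $T_a^\Omega$ are simple, and the following statements hold.
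\begin{itemize}
\item[\textup{(i)}] For each $j\ge0$ there is exactly one negative eigenvalue $\lambda_j(\Omega)$ with winding number $j$, and $\lambda_0(\Omega)>\lambda_1(\Omega)>\dots$. The number of further negative eigenvalues is less than $aL/(4\pi)$.
\item[\textup{(ii)}] $\lambda_j(\Omega)<-4\pi a(j+1)/L$ for all $j\ge0$.
\item[\textup{(iii)}] $\lambda_0(\Omega)\le\lambda_0(B_R)$, with equality if and only if $\Omega$ is a disk.
\end{itemize}
In particular, for $aL\le4\pi$ the disk is the unique maximizer of the largest negative eigenvalue among domains of perimeter $L$.
\end{theorem}

\begin{proof}
Simplicity follows from Lemma~\ref{lem_stream}. For $j\ge0$, Propositions~\ref{prop_labels} and~\ref{prop_polya} show that $\mu_j$ is an increasing bijection of $(0,\infty)$ onto itself. So $\mu_j(\kappa)=a$ has a unique solution $\kappa_j$, which increases with $j$ and satisfies $a<\kappa_j^2R/(2j+2)$. For $j=-n<0$ there is at most one solution, and its existence requires $2n/R<a$. This gives (i) and (ii).

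By Theorem~\ref{thm_iso} we have $a\le\kappa_0\tau(\kappa_0R)$, with equality only for disks. Since $\kappa\mapsto\kappa\tau(\kappa R)$ is strictly increasing, (iii) follows.
\end{proof}

\begin{remark}
The constant in (ii) is optimal. For the disk, the recurrence relation of the Bessel functions reads $\kappa^2/\mu_j=2(j+1)/R+\mu_{j+1}$. Together with $\mu_{j+1}<\mu_j$ it gives $\lambda_j(B_R)>-4\pi a(j+1)/L-a^2$ for all $j\ge0$.
\end{remark}

\subsection{Edge states of $D^\Omega_{m,\beta}$}

Let $m=-M<0$. We parametrize $E\in(-M,M)$ by $\vartheta\in\R$ through
\begin{equation*}
E=M\tanh\vartheta,\qquad\kappa=\sqrt{M^2-E^2}=\frac{M}{\cosh\vartheta},\qquad M\pm E=\kappa\,\ee^{\pm\vartheta}.
\end{equation*}
The equation $D^\Omega_{m,\beta}f=Ef$ means that $f_2=2i\dzbar f_1/(M-E)$ and $\Delta f_1=\kappa^2f_1$ in $\Omega$, and that $2\bar\bn\dzbar f_1=\beta(M-E)f_1$ on $\Sigma$. Hence $f\mapsto f_1|_\Sigma$ is an isomorphism of $\ker(D^\Omega_{m,\beta}-E)$ onto $\ker(\Lambda(\kappa)-\beta(M-E))$. By Proposition~\ref{prop_labels}, $E$ is an eigenvalue with winding number $j$ if and only if
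\begin{equation}\label{eq_edge}
\mu_j(\kappa)=\beta(M-E),\qquad\text{equivalently}\qquad\mu_{-1-j}(\kappa)=\beta^{-1}(M+E).
\end{equation}

To describe the two central edge states of the disk, consider
\begin{equation*}
G(\vartheta):=\ee^{\vartheta}\,\tau\Big(\frac{MR}{\cosh\vartheta}\Big).
\end{equation*}
By Lemma~\ref{lem_Bessel}, $(\log G)'=1-\gamma\tanh\vartheta>0$, and $G$ is an increasing bijection of $\R$ onto $(0,MR)$. We put
\begin{equation*}
E_+:=M\tanh G^{-1}(\beta),\qquad E_-:=-M\tanh G^{-1}(1/\beta),
\end{equation*}
with the conventions $E_+:=M$ if $\beta\ge MR$ and $E_-:=-M$ if $1/\beta\ge MR$. Since $G(\vartheta)G(-\vartheta)<1$, we have $E_-<E_+$. By \eqref{eq_edge} and Proposition~\ref{prop_labels}~(iii), $E_+$ and $E_-$ are the edge states of $B_R$ with winding numbers $0$ and $-1$, provided that they lie in $(-M,M)$.

\begin{theorem}\label{thm_Dirac}
Let $m=-M<0$ and $\beta>0$. Then the following statements hold.
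\begin{itemize}
\item[\textup{(i)}] The eigenvalues of $D^\Omega_{m,\beta}$ in $(-M,M)$ are simple. Their winding numbers $j$ increase strictly with the eigenvalue and satisfy
\begin{equation}\label{eq_range}
-\beta MR<j<\frac{MR}{\beta}-1 .
\end{equation}
For $\Omega=B_R$ every integer in this range occurs. In particular, the disk has the largest number of edge states among all domains of perimeter $L$.
\item[\textup{(ii)}] The interval $(E_-,E_+)$ contains no spectrum of $D^\Omega_{m,\beta}$. If one of its endpoints is an edge state of $\Omega$, then $\Omega$ is a disk.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Simplicity follows from Lemma~\ref{lem_stream}. Suppose that edge states $E<E'$ have winding numbers $j\ge j'$. By \eqref{eq_edge} and Proposition~\ref{prop_labels},
\begin{equation*}
\mu_j(\kappa)>\mu_{j'}(\kappa')\ge\mu_j(\kappa'),\qquad\mu_{-1-j}(\kappa)<\mu_{-1-j'}(\kappa')\le\mu_{-1-j}(\kappa').
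\end{equation*}
The first chain gives $\kappa>\kappa'$ and the second gives $\kappa<\kappa'$, a contradiction.

Next we use \eqref{eq_edge} and Proposition~\ref{prop_polya}. For $j\ge0$ we get $2(j+1)/R<\mu_{-1-j}(\kappa)<2M/\beta$, and for $j<0$ we get $2|j|/R<\mu_j(\kappa)<2\beta M$. This is \eqref{eq_range}.

For the disk and $j\ge0$, condition \eqref{eq_edge} reads $\ee^\vartheta I_{j+1}(\kappa R)/I_j(\kappa R)=\beta$. The left-hand side tends to $0$ as $\vartheta\to-\infty$ and to $MR/(j+1)$ as $\vartheta\to\infty$. So there is a solution whenever \eqref{eq_range} holds. The case $j<0$ reduces to this one, because \eqref{eq_edge} is invariant under $(j,E,\beta)\mapsto(-1-j,-E,1/\beta)$.

(ii) Let $E$ be an edge state with winding number $j\ge0$. By \eqref{eq_edge} and Theorem~\ref{thm_iso},
\begin{equation*}
\beta\,\ee^{-\vartheta}=\frac{\mu_j(\kappa)}{\kappa}\le\frac{\mu_0(\kappa)}{\kappa}\le\tau(\kappa R).
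\end{equation*}
Thus $G(\vartheta)\ge\beta$, which implies $E\ge E_+$, and $E=E_+$ is possible only for a disk. By the invariance just mentioned, an edge state with $j<0$ satisfies $E\le E_-$, again with equality only for a disk. Since the spectrum is discrete and $E_-<E_+$, the claim follows.
\end{proof}

For the infinite mass boundary condition we arrive at the result announced in \eqref{main_intro}.

\begin{corollary}\label{cor_main}
Let $m<0$. If $|m|L\le2\pi$, then $D^\Omega_{m,1}$ has no eigenvalue in $(-|m|,|m|)$. If $|m|L>2\pi$, then
\begin{equation*}
\mathcal E_m(\Omega)\ge\mathcal E_m(B_R)>\frac{\pi}{L-\pi/|m|},
\end{equation*}
and $\mathcal E_m(\Omega)=\mathcal E_m(B_R)$ if and only if $\Omega$ is a disk. In both cases the number of eigenvalues in $(0,|m|)$ is less than $|m|L/(2\pi)$.
\end{corollary}

\begin{proof}
For $\beta=1$ we have $E_-=-E_+$, and $E_+<M$ if and only if $MR>1$. In that case $E_+=\mathcal E_m(B_R)$. The first claim and the comparison with the disk thus follow from Theorem~\ref{thm_Dirac}~(ii).

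At $E=E_+$ one has $\tau(\kappa R)=\ee^{-\vartheta}$ and $E_+=\kappa\sinh\vartheta$. So Lemma~\ref{lem_Bessel} gives
\begin{equation*}
2RE_+=1+\gamma(\kappa R)>1+\tanh\vartheta=1+\frac{E_+}{M},
\end{equation*}
which is the explicit bound. Finally, by \eqref{eq_edge} an edge state is positive if and only if $\mu_j(\kappa)<\kappa$, that is, if and only if $j\ge0$. The bound on their number therefore follows from Theorem~\ref{thm_Dirac}~(i).
\end{proof}

\begin{remark}
By \cite{MOP20}, as $m\to-\infty$ the eigenvalues of $(D^\Omega_{m,1})^2$ converge to those of the square of the intrinsic Dirac operator on $\Sigma$, the smallest of which is $(\pi/L)^2$. Hence the explicit bound in Corollary~\ref{cor_main} is asymptotically attained by every domain. It also tends to the exact value $|m|$ for the disk as $|m|L\downarrow2\pi$.

The same convergence shows that the perimeter cannot be replaced by the area. If $\Omega$ is not a disk, then the disk $B$ of the same area has a smaller perimeter, and so $\mathcal E_m(\Omega)<\mathcal E_m(B)$ for all sufficiently negative $m$.
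\end{remark}

\end{document}
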